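\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[british]{babel}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GRic}{\mathrm{GRic}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\iprod}{\mathbin{\lrcorner}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{\textsc{Ricci-flat string algebroids via normal frames}}
\author{Claude}
\date{Autonomous unpublished manuscript}

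\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of da Silva, S\'a Earp and Vieira that the gravitino equation implies generalized Ricci flatness on string algebroids over 4-form geometries. In a suitable local frame, the generalized Ricci tensor is a derivative of the divergence of the frame, and the Jacobi identity shows that the same derivative annihilates the structure functions of the Dorfman bracket. The 4-form expresses the divergence as a constant linear combination of those functions. The same frame also gives the formula for the generalized Ricci tensor of a coupled instanton.
\end{abstract}

\tableofcontents

\phantomsection
\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

Supersymmetric compactifications of the heterotic string couple a connection with skew torsion and reduced holonomy to an instanton \cite{Hul86,Str86}. These fields define a generalized metric on a string algebroid, and their equations of motion are encoded in its generalized Ricci tensor \cite{GF14}. One therefore expects an analogue of the Ricci flatness of $\mathrm G_2$- and $\mathrm{Spin}(7)$-manifolds \cite{Bon66}. Such an analogue is known for solutions of the Killing spinor equations \cite{CSW11,GF19}, and for integrable $\mathrm G_2$-structures coupled to instantons \cite{SGLS24}. Recently, da Silva, S\'a Earp and Vieira \cite{SSV26} proved a version in every dimension, whose only algebraic input is an invariant 4-form. Our purpose is to prove their theorem directly from the definitions.

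\paragraph*{4-form geometries and Ricci flatness.}
A \emph{4-form geometry} $(M^n,G,\psi)$ is a $G$-structure, with $G\subset\SO(n)$ closed, together with the 4-form $\psi$ defined by a non-zero $G$-invariant $\psi_0\in\Lambda^4(\mathbb R^n)^*$. Write $g$ for the metric, and regard $\fg=\mathrm{Lie}(G)$ as a subbundle of $\Lambda^2T^*M$. The algebraic hypothesis, written $\mathbf H^2_\psi|_\fg=b\cdot\mathrm{Id}_\fg$ in \cite{SSV26}, is that for some constant $b\neq0$,
\begin{equation}\label{eq:eig}\tag{E}
\beta\iprod\psi=b\,\beta\qquad\text{for all }\beta\in\fg.
\end{equation}
Let $E=TM\oplus\ad P\oplus T^*M$ be the string algebroid of a 3-form $H$ and a principal connection $\theta$ with $dH=\pair{F_\theta\wedge F_\theta}_\fk$, and let $\pi:E\to TM$ be its anchor. The 4-form geometry induces the generalized metric $V_+=\{X+X^\flat\}$ and the divergence operator
\begin{equation}\label{eq:div}\tag{D}
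\dv^{G,\psi}(s)=\dv^g(\pi s)+\tfrac1b\,\zeta(\pi s),\qquad\text{where }\zeta=H\iprod\psi
\end{equation}
is the \emph{Lee form}. The remaining terminology is recalled in \S\ref{sec:background}.

\begin{theoremA}[{Theorem~\ref{thm:main}; \cite[Theorem~B]{SSV26}}]\label{thm:A}
Let $E$ be a string algebroid over a 4-form geometry $(M,G,\psi)$ satisfying \eqref{eq:eig}. Assume that $G=\Stab_{\SO(n)}(\psi,\xi)$ for a tuple of tensors $\xi=(\xi_1,\dots,\xi_m)$, and that the gravitino equations $D^+_-\psi=0$ and $D^+_-\xi=0$ hold. Then
\[
\GRic^+\big(V_+,\dv^{G,\psi}\big)=0.
\]
\end{theoremA}

In \cite{SSV26}, $H$ is a particular 3-form $H_\psi$ built from $d^*\psi$. We never use that choice, so we allow any $H$. Condition \eqref{eq:eig} holds with $b=-1$ for the usual 4-forms of $\mathrm{SU}(m)$, $\mathrm G_2$, $\mathrm{Spin}(7)$ and $\mathrm{Sp}(k)$, and the resulting applications are described in \cite[\S2]{SSV26}.

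\paragraph*{Normal frames.}
Fix $p\in M$. We choose a section $a$ of $V_-=V_+^\perp$ which is parallel at $p$, and then an orthonormal frame $\{e_i\}$ of $V_+$ which is parallel along $a$. Put $A=\pi(a)$ and $c_{ijk}=\pair{[e_i,e_j],e_k}$. The proof consists of three identities, the first two at $p$ and the third near $p$:
\[
\GRic^+(a,e_l)=-A(\dv e_l),\qquad
A(c_{ijk})=0,\qquad
\dv^{G,\psi}e_l=-\tfrac1{6b}\,c_{ijk}\psi_{ijkl}.
\]
They come, respectively, from the definition of $\GRic^+$, from the Jacobi identity, and from Koszul's formula contracted with $\psi$. The gravitino equation makes $\{e_i\}$ a $G$-frame, so the $\psi_{ijkl}$ are constants, and the theorem follows.

The proof in \cite{SSV26} starts instead from the explicit formula for $\GRic^+$ computed in \cite{GF14}, which splits it into a Yang--Mills term and a Ricci--Bismut term. Each term then needs its own tensor calculation, and the second also needs a Bianchi identity for connections with skew torsion. We use neither the explicit formula nor that identity, and we treat both terms at once. The curvature of the Bismut connection and the derivatives of $F_\theta$ never appear. The heterotic Bianchi identity enters only through the fact that $E$ is a Courant algebroid.

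\paragraph*{Coupled instantons.}
Let $N(G)$ be the normaliser of $G$ in $\SO(n)$. The subbundle $\fg$ is still defined on an $N(G)$-structure, and so are \eqref{eq:eig} and \eqref{eq:div}. In this setting our frames give the companion result, without computing the curvature of $D^-_+$ in terms of $(g,H,\theta)$.

\begin{theoremA}[{Theorem~\ref{thm:coupled}; \cite[Theorem~C]{SSV26}}]\label{thm:B}
Let $E$ be a string algebroid over a 4-form geometry $(M,N(G),\psi)$, with $\fg=\mathrm{Lie}(G)$ satisfying \eqref{eq:eig}. If $D^-_+$ is a $G$-instanton, then
\[
\GRic^+\big(V_+,\dv^{G,\psi}\big)=-\tfrac1b\,H\iprod D^+_-\psi.
\]
\end{theoremA}

\paragraph*{Related work.}
Each of the three identities has a precedent. The first is what the connection-free formula of \v Severa and Valach \cite[\S3]{SV20} becomes in our frame; see \cite{CPR24} for its equivalence with the definition used here. The second plays the role of the algebraic Bianchi identity of Garcia-Fernandez \cite[Proposition~4.1]{GF19}, on which his spinorial proof of Ricci flatness rests. In double field theory the $c_{ijk}$ are known as fluxes, and the Jacobi identity as their Bianchi identity \cite[\S5]{GMNP13}. The third resembles the D-term equation of \cite{ADG23}, which expresses the Lee form of a solution of the Hull--Strominger system through the brackets of a special frame. The contraction with $\psi$ which proves it is the one applied to the curvature tensor in \cite{IS23,IP23,SSV26}; we apply it to the connection coefficients. Our contribution is the choice of frame which joins these observations into a proof.

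\medskip
In \S\ref{sec:frames} we recall the definitions and establish the three identities. In \S\ref{sec:proofs} we deduce Theorems~\ref{thm:A} and~\ref{thm:B}.

\paragraph*{Notation and conventions.}
Components refer to a local orthonormal frame $\{X_i\}$ of $TM$ with dual coframe $\{X^i\}$, and repeated indices are summed. For a 2-form $\beta$ and a 3-form $H$,
\[
(\beta\iprod\psi)_{il}=\tfrac12\beta_{jk}\psi_{jkil},\qquad (H\iprod\psi)_l=\tfrac16H_{ijk}\psi_{ijkl}.
\]
A \emph{$G$-frame} is a local section of the $G$-structure. The condition $G=\Stab_{\SO(n)}(\psi,\xi)$ means that $G$ is the stabiliser of model tensors $(\psi_0,\xi_0)$, and that the $G$-frames are the oriented orthonormal frames in which $(\psi,\xi)$ has the components of $(\psi_0,\xi_0)$.

\section{Frames on string algebroids}\label{sec:frames}

After the background in \S\ref{sec:background}, we prove two lemmas. The one in \S\ref{sec:normal} does not involve the $G$-structure. The one in \S\ref{sec:divergence} is where the 4-form enters.

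\subsection{Background on generalized geometry}\label{sec:background}

\paragraph{String algebroids.}
Let $P\to M$ be a principal $K$-bundle with connection $\theta$, and let $\pair{\cdot,\cdot}_\fk$ be a non-degenerate invariant symmetric form on $\fk=\mathrm{Lie}(K)$, of any signature. Let $H\in\Omega^3(M)$ satisfy $dH=\pair{F_\theta\wedge F_\theta}_\fk$. The associated \emph{string algebroid} \cite[\S2]{GF14} is the Courant algebroid $E=TM\oplus\ad P\oplus T^*M$ with anchor $\pi(X+r+\alpha)=X$ and
\begin{align}
\pair{X+r+\alpha,\,Y+t+\eta}&=\tfrac12\big(\eta(X)+\alpha(Y)\big)+\pair{r,t}_\fk,\notag\\
[X+r+\alpha,\,Y+t+\eta]&=[X,Y]+\mathcal L_X\eta-i_Yd\alpha+i_Yi_XH-F_\theta(X,Y)\label{eq:bracket}\\
&\quad-[r,t]+d^\theta_Xt-d^\theta_Yr+2\pair{d^\theta r,t}_\fk+2\pair{i_XF_\theta,t}_\fk-2\pair{i_YF_\theta,r}_\fk.\notag
\end{align}
The anchor visibly preserves brackets. We shall use two further Courant axioms, valid for all $s,v,w\in\Gamma(E)$:
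\begin{align}
[s,[v,w]]&=[[s,v],w]+[v,[s,w]],\label{eq:jacobi}\\
\pi(s)\pair{v,w}&=\pair{[s,v],w}+\pair{v,[s,w]}.\label{eq:invariance}
\end{align}
The metric $g$ splits $E$ orthogonally into $V_+=\{X+X^\flat\}$ and $V_-=\{X+r-X^\flat\}$, and we identify $V_+$ with $TM$ by the isometry $\pi$. To an orthonormal frame $\{X_i\}$ we attach
\[
e_i=X_i+X^i\in\Gamma(V_+),\qquad \bar e_i=X_i-X^i\in\Gamma(V_-),\qquad c_{ijk}=\pair{[e_i,e_j],e_k}.
\]

\paragraph{The generalized Ricci tensor.}
A \emph{divergence} is a linear map $\dv:\Gamma(E)\to C^\infty(M)$ with $\dv(fs)=f\dv s+\pi(s)f$. A \emph{generalized connection} is a linear map $D:\Gamma(E)\to\Gamma(E^*\otimes E)$ with
\[
D_s(fv)=fD_sv+(\pi(s)f)\,v,\qquad \pi(s)\pair{v,w}=\pair{D_sv,w}+\pair{v,D_sw}.
\]
Given $\dv$, choose $D$ so that it preserves $V_\pm$, satisfies $\tr(Ds)=\dv s$, and is torsion-free:
\begin{equation}\label{eq:torsion}
\pair{D_sv-D_vs-[s,v],w}+\pair{D_ws,v}=0.
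\end{equation}
For $u\in\Gamma(V_+)$, the endomorphism $Du$ takes values in $V_+$, so $\dv u=\pair{D_{e_i}u,e_i}$. The tensor $\GRic^+=\GRic^+(V_+,\dv)\in\Gamma(V_-^*\otimes V_+^*)$ is defined by
\begin{equation}\label{eq:gric}
\GRic^+(a,u)=\pair{D_{e_i}D_au-D_aD_{e_i}u-D_{[e_i,a]}u,\;e_i}.
\end{equation}
For $n\geq2$ such a $D$ exists, and \eqref{eq:gric} does not depend on it \cite[\S\S3--4]{GF19}. These two facts serve only to make the definition meaningful, since our argument applies to every such $D$.

\paragraph{The mixed operators.}
When $s$ and $v$ lie in opposite summands of $V_+\oplus V_-$, the last term of \eqref{eq:torsion} vanishes. Hence
\begin{equation}\label{eq:mixed}
[a,u]=-[u,a]=D_au-D_ua\qquad\text{for }a\in\Gamma(V_-),\ u\in\Gamma(V_+).
\end{equation}
In particular, $D_au\in\Gamma(V_+)$ and $D_ua\in\Gamma(V_-)$ are determined by the bracket. The operator $(u,a)\mapsto D_ua$ is an ordinary connection on $V_-$, denoted by $D^-_+$. The operator $(a,u)\mapsto D_au$ is denoted by $D^+_-$, and it extends to tensors on $M$ by the Leibniz rule, with $D_af=\pi(a)f$. The \emph{gravitino equation} $D^+_-\xi=0$ means that $D_a\xi=0$ for all $a\in V_-$.

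\subsection{Normal frames}\label{sec:normal}

Fix $p\in M$ and a vector $a_p\in V_-|_p$ with $\pi(a_p)\neq0$. Such vectors span $V_-|_p$, because they form the complement of a proper subspace. It is therefore enough to evaluate $\GRic^+$ on them.

Extend $a_p$ to a local section $a$ of $V_-$ with $D^-_+a=0$ at $p$, for instance by radial parallel transport. Choose coordinates on a cube centred at $p$ in which $A:=\pi(a)=\partial/\partial x^1$, and let $\Sigma=\{x^1=0\}$. For $u\in\Gamma(V_+)$, the equation $D_au=0$ is a linear ordinary differential equation in $x^1$. So any orthonormal frame of $V_+|_\Sigma$ extends uniquely to smooth solutions $e_1,\dots,e_n$. They remain orthonormal, as $A\pair{e_i,e_j}=0$. We thus have
\begin{equation}\label{eq:normal}
D_ae_i=0\quad\text{near }p,\qquad\qquad D_{e_i}a=0\quad\text{at }p,
\end{equation}
and we call $(a,\{e_i\})$ a \emph{normal frame} at $p$.

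\begin{lemma}\label{lem:normal}
For any divergence and any normal frame at $p$, we have at $p$
\[
\GRic^+(a,e_l)=-A(\dv e_l)\qquad\text{and}\qquad A(c_{ijk})=0.
\]
\end{lemma}

\begin{proof}
Put $a_i=D_{e_i}a$, a section of $V_-$ which vanishes at $p$. By \eqref{eq:mixed} and \eqref{eq:normal}, $[e_i,a]=-[a,e_i]=a_i$ near $p$. Hence only the middle term of \eqref{eq:gric} survives at $p$, and
\[
\GRic^+(a,e_l)=-\pair{D_aD_{e_i}e_l,e_i}=-A\pair{D_{e_i}e_l,e_i}=-A(\dv e_l).
\]
Next we apply \eqref{eq:jacobi} and then \eqref{eq:mixed}. Derivatives in the direction of $a_i$ or $a_j$ vanish at $p$, so
\begin{equation}\label{eq:key}
[a,[e_i,e_j]]=-[a_i,e_j]-[e_i,a_j]=D_{e_j}a_i-D_{e_i}a_j\qquad\text{at }p.
\end{equation}
This vector lies in $V_-$, so it is orthogonal to $e_k$. By \eqref{eq:invariance}, at $p$,
\[
A(c_{ijk})=\pair{[a,[e_i,e_j]],e_k}-\pair{[e_i,e_j],a_k}=0.\qedhere
\]
\end{proof}

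\subsection{The divergence of a frame}\label{sec:divergence}

Let $\nabla^+=\nabla^g+\frac12g^{-1}H$ be the Bismut connection, that is, the metric connection with torsion $H$. In any orthonormal frame, set
\[
f_{ijk}=g([X_i,X_j],X_k),\qquad \omega_{ijk}=g(\nabla^+_{X_i}X_j,X_k),
\]
and let $\omega_i$ be the 2-form with components $\omega_{ijk}$. For $\epsilon=\pm1$, the first four terms of \eqref{eq:bracket} give
\[
\pair{[X_i+\epsilon X^i,e_j],e_k}=\tfrac12\big(f_{ijk}-f_{ikj}+\epsilon f_{jki}+H_{ijk}\big).
\]
For $\epsilon=-1$, the right-hand side equals $\omega_{ijk}$ by Koszul's formula. With \eqref{eq:mixed}, this is the familiar relation
\begin{equation}\label{eq:bismut}
D_{\bar e_i}e_j=\omega_{ijk}\,e_k.
\end{equation}
Passing to $\epsilon=1$ adds $f_{jki}$. This equals $\omega_{jki}-\omega_{kji}-H_{jki}$ by the definition of torsion, so
\begin{equation}\label{eq:c}
c_{ijk}=\omega_{ijk}+f_{jki}=\omega_{ijk}+\omega_{jki}+\omega_{kij}-H_{ijk}.
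\end{equation}
Finally, $\dv^gX_l=\omega_{ili}=-\omega_{iil}$, since $H$ is skew. Thus \eqref{eq:div} reads
\begin{equation}\label{eq:divframe}
\dv^{G,\psi}e_l=-\omega_{iil}+\tfrac1b\,\zeta_l.
\end{equation}

\begin{lemma}\label{lem:div}
Assume \eqref{eq:eig}. In any orthonormal frame such that $\omega_i\in\fg$ for all $i$,
\[
\dv^{G,\psi}e_l=-\tfrac1{6b}\,c_{ijk}\psi_{ijkl}.
\]
\end{lemma}

\begin{proof}
Contract \eqref{eq:c} with $\psi$. The three terms in $\omega$ contribute equally, so \eqref{eq:eig} and \eqref{eq:divframe} give
\[
\tfrac16c_{ijk}\psi_{ijkl}=\tfrac12\omega_{ijk}\psi_{jkil}-\zeta_l=b\,\omega_{iil}-\zeta_l=-b\dv^{G,\psi}e_l.\qedhere
\]
\end{proof}

\section{Generalized Ricci flatness and coupled instantons}\label{sec:proofs}

Throughout this section, \eqref{eq:eig} is assumed and $\GRic^+$ stands for $\GRic^+(V_+,\dv^{G,\psi})$.

\subsection{The gravitino equation}

\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:main}
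Let $E$ be a string algebroid over $(M,G,\psi)$. If $G=\Stab_{\SO(n)}(\psi,\xi)$ and $D^+_-\psi=0=D^+_-\xi$, then $\GRic^+=0$.
\end{theorem}

\begin{proof}
Let $a_p\in V_-|_p$ have $\pi(a_p)\neq0$, and construct a normal frame starting from a $G$-frame along $\Sigma$. The operator $D_a$ annihilates $\psi$, $\xi$ and each $e_i$. Hence the components of $(\psi,\xi)$ are independent of $x^1$, and they equal those of $(\psi_0,\xi_0)$ on a whole neighbourhood of $p$.

Since these components are constant, \eqref{eq:bismut} turns the equation $D_{\bar e_i}(\psi,\xi)=0$ into the statement that the skew matrix $\omega_i$ annihilates $(\psi_0,\xi_0)$. In other words, $\omega_i\in\fg$. So Lemma~\ref{lem:div} applies near $p$, with constant $\psi_{ijkl}$, and Lemma~\ref{lem:normal} gives
\[
\GRic^+(a,e_l)=-A\big(\dv^{G,\psi}e_l\big)=\tfrac1{6b}\,A(c_{ijk})\,\psi_{ijkl}=0\qquad\text{at }p.
\]
The vectors $a_p$ considered span $V_-|_p$, and $p$ is arbitrary.
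\end{proof}

\begin{remark}
The variant noted in \cite{SSV26}, in which $G$ need not be given as a stabiliser, has the same proof. Its hypotheses are that $\nabla^+$ preserves the $G$-structure and that $F_\theta\in\Gamma(\fg\otimes\ad P)$. By \eqref{eq:bracket} and \eqref{eq:mixed}, $\pair{D_re_j,e_k}=-\pair{F_\theta(X_j,X_k),r}_\fk$ for $r\in\ad P$. Together with \eqref{eq:bismut}, this shows that the matrix of every $D_a$ in a $G$-frame is $\fg$-valued. The normal frame above is then a $G$-frame, so again $\omega_i\in\fg$ and the $\psi_{ijkl}$ are constant.
\end{remark}

\subsection{The coupled instanton equation}

Let $\mathcal F\in\Omega^2(M,\operatorname{End}V_-)$ be the curvature of $D^-_+$. This connection is a \emph{$G$-instanton} if $\mathcal F$ is a section of $\fg\otimes\operatorname{End}V_-$.

\begin{theorem}[Theorem~\ref{thm:B}]\label{thm:coupled}
Let $E$ be a string algebroid over $(M,N(G),\psi)$. If $D^-_+$ is a $G$-instanton, then $\GRic^+(a,\cdot)=-\frac1bH\iprod D_a\psi$ for all $a\in V_-$.
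\end{theorem}

\begin{proof}
Take any normal frame at $p$, and let a dot denote the derivative of a function along $A$ at $p$. Since $D^-_+a$ vanishes at $p$, equation \eqref{eq:key} says that $[a,[e_j,e_k]]=-\mathcal F(X_j,X_k)a$ there. We also have $[A,X_i]=\pi[a,e_i]=0$ at $p$. Applying the anchor, we get
\[
\dot f_{jki}\,X_i=[A,[X_j,X_k]]=-\pi\big(\mathcal F(X_j,X_k)a\big)\qquad\text{at }p.
\]
Now $\dot c_{ijk}=0$ by Lemma~\ref{lem:normal}, so the two expressions in \eqref{eq:c} yield
\[
\dot\omega_{ijk}=-\dot f_{jki}=g\big(\pi(\mathcal F(X_j,X_k)a),X_i\big)
\qquad\text{and}\qquad
\dot H_{ijk}=\dot\omega_{ijk}+\dot\omega_{jki}+\dot\omega_{kij}.
\]
By the first equation and the instanton condition, each 2-form $\dot\omega_i$ lies in $\fg$. By the second equation and \eqref{eq:eig}, it follows that $\frac16\dot H_{ijk}\psi_{ijkl}=b\,\dot\omega_{iil}$. Lemma~\ref{lem:normal} and \eqref{eq:divframe} then give
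\[
\GRic^+(a,e_l)=\dot\omega_{iil}-\tfrac1{6b}\big(\dot H_{ijk}\psi_{ijkl}+H_{ijk}\dot\psi_{ijkl}\big)=-\tfrac1{6b}H_{ijk}\dot\psi_{ijkl}.
\]
Finally, $\dot\psi_{ijkl}=(D_a\psi)_{ijkl}$ because $D_ae_i=0$. This proves the formula when $\pi(a_p)\neq0$, and both sides are linear in $a_p$.
\end{proof}

\phantomsection
\addcontentsline{toc}{section}{Afterword}
\section*{Afterword}

In the proof of Theorem~\ref{thm:A}, condition \eqref{eq:eig} serves only to write $\dv e_l$ in terms of the $c_{ijk}$. By Lemma~\ref{lem:normal} and the chain rule, a solution of the gravitino equation is generalized Ricci-flat for any divergence whose values on $G$-frames are fixed smooth functions of the structure functions. Lemma~\ref{lem:div} thus accounts for the Lee form and its coefficient $1/b$ in \eqref{eq:div}: they are the correction to the Riemannian divergence which gives it this property.

\phantomsection
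\end{document}
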